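\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\tP}{{\widetilde\P}}
\newcommand{\Top}{\mathsf{Top}}

\begin{document}

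\title{Sharp propagation of chaos in total variation for the extremes of particle systems with mean-field drift interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the extreme particles among $N$ diffusions with mean-field drift interaction to those among $N$ independent solutions of the McKean--Vlasov equation. Under the hypotheses that Kolliopoulos, Larsson and Zhang place on the coefficients, the laws of the $k$ highest ranked trajectories in the two systems are within total variation distance $C(k/N)\log(eN/k)$ for every $k\le N$. A Gaussian system attains this order. If the drift is only Lipschitz in the interaction term and the interaction is only square integrable, the distance still vanishes whenever $k=o(N)$, and no lower moment suffices. We make no domain of attraction assumption. As consequences we answer two questions of those authors, on maxima at several times and on intermediate order statistics. The proof applies square function inequalities to the Radon--Nikodym density and rests on estimates for the effect of removing one or two particles.
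\end{abstract}

\section{Introduction}

Our subject is the upper edge of a large system of diffusions $X^{1,N},\ldots,X^{N,N}$ whose drifts depend on the empirical measure. On a fixed interval $[0,T]$, and from i.i.d.\ initial positions, the particles follow
\begin{equation}\label{eq_particles}
dX^{i,N}_t=\sigma(t,X^{i,N})\Big(B\Big(t,X^{i,N},\frac1N\sum_{j=1}^N g(t,X^{i,N},X^{j,N})\Big)dt+dW^i_t\Big)+b(t,X^{i,N})\,dt .
\end{equation}
The $W^i$ are independent Brownian motions, and the coefficients may depend on the paths up to time $t$. The natural object of comparison is a family $X^1,\ldots,X^N$ of independent solutions of the McKean--Vlasov equation
\begin{equation}\label{eq_MKV}
dX_t=\sigma(t,X)\Big(B\Big(t,X,\int g(t,X,y)\mu(dy)\Big)dt+dW_t\Big)+b(t,X)\,dt,\qquad \mu=\mathrm{Law}(X).
\end{equation}

For $k$ particles whose labels are chosen in advance, this comparison is the classical propagation of chaos \cite{Szn}. Total variation versions are proved in \cite{Jab,Lac18}. The optimal rate $k/N$ was found by Lacker \cite{Lac23} for pairwise interactions, and by Arnese and Lacker \cite{AL} for smooth nonlinear ones. These results do not apply to the $k$ \emph{largest} particles, since one has to inspect the whole population to find them.

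Kolliopoulos, Larsson and Zhang \cite{KLZ1} overcame this difficulty for the maximum. They assume that the particles are real-valued, that $B$ has two bounded derivatives in its last argument, and that the interaction is sub-Gaussian. They prove that if $(\max_i X^i_T-b_N)/a_N$ has a nondegenerate weak limit, then $(\max_i X^{i,N}_T-b_N)/a_N$ has the same limit. In \cite{KLZ2} they extend this, under the same hypotheses, to the point process of normalized positions, and hence to a fixed number of upper order statistics. As far as we know, these are the strongest results available for \eqref{eq_particles}. They give no rate. The joint behavior at several times is left open in \cite[Section~2]{KLZ1}, and order statistics of growing rank are left open in \cite[Section~3.4]{KLZ2}.

We show that selecting the $k$ particles by rank instead of by label costs only a factor $\log(eN/k)$. Here is a special case of the main result, whose full form is Theorem~\ref{T_main}.

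\begin{theorem}\label{T_intro}
Consider real-valued particles. Let $d_{N,k}$ be the total variation distance between the laws, in the interacting and in the independent system, of the labels and entire trajectories of the $k$ particles that are largest at time $T$.
\begin{itemize}
\item[(i)] If $B$ is Lipschitz in its last argument and the interaction is square integrable (Assumption~\ref{A_basic}), then $d_{N,k}\to0$ whenever $k/N\to0$.
\item[(ii)] If the interaction is also sub-Gaussian (Assumption~\ref{A_subG}), then $d_{N,k}\le C\sqrt{(k/N)\log(eN/k)}$.
\item[(iii)] If $B$ also has a Lipschitz derivative in its last argument (Assumption~\ref{A_smooth}), then
\[
d_{N,k}\le C\,\frac kN\log\frac{eN}{k},\qquad 1\le k\le N.
\]
\end{itemize}
\end{theorem}

Three comments are in order.

First, the hypotheses of \cite{KLZ1,KLZ2} fall under (iii). In their setting the distribution functions of the two maxima therefore differ by $O(N^{-1}\log N)$ uniformly on $\R$, whether or not an extreme value limit exists.

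Second, each part is optimal. The bounds in (ii) and (iii) are attained up to constants, simultaneously for all $k\le N$. In particular the range $k=o(N)$ cannot be enlarged. Part (i) becomes false if the second moment is replaced by any lower moment. These claims are proved in Section~\ref{S_examples}.

Third, the full result allows particles in $\R^d$ and several rankings at once, each by an arbitrary measurable function of the path. Every limit theorem for the top $o(N)$ independent particles thus carries over to the interacting system. This settles both questions mentioned above. Like \cite{KLZ1,KLZ2}, we do not treat interaction in the volatility; see \cite{KSX} for partial results in that case, and Remark~\ref{R_vol}.

Several of our tools come from earlier work. The change of measure is the one used in \cite{Jab,KLZ1,Lac18}, and estimating the density over short time intervals is an idea we take from \cite{Jab,KLZ1}. That the logarithm of the density resembles a second order $U$-statistic is the basis of the fluctuation theorem of Shiga and Tanaka \cite{ST}. Detaching a few particles from the rest is a form of the cavity method, and appears for diffusions as the partial Girsanov transforms of \cite{JTT}. Duerinckx \cite{Due} bounds correlations in deterministic mean-field dynamics through iterated one-coordinate differences, and the use of martingale square functions for Hoeffding decompositions in $L^q$ goes back to Bourgain \cite{Bou}. What we add is the application of such inequalities to the density of a censored configuration, together with difference estimates that keep the correct size when particles are conditioned to be extreme.

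An outline of the proof closes this introduction. Section~\ref{S_results} states the assumptions, the main theorem and some consequences, and Section~\ref{S_examples} contains examples and lower bounds. The key lemmas are stated in Section~\ref{S_lemmas} and proved in Section~\ref{S_lemma_proofs}. Section~\ref{S_proof} assembles them into a proof of the theorem. We write $[N]=\{1,\ldots,N\}$, $\|\cdot\|_r$ for the norm of $L^r(\P)$, and $\|\cdot\|_{r,\P'}$ for that of $L^r(\P')$. Constants $c,C>0$ may change between occurrences, and $C(r)$ indicates dependence on $r$. They never depend on $N$, $k$, $t$, or the sets and rankings involved.

\subsection{Outline of the proof of Theorem~\ref{T_intro}}

Fix a set $A$ of trajectories with probability $p$ of order $k/N$, and put $\ell=\log(e/p)$. Let $Y$ be the configuration in which the particles in $A$ are shown and all others are hidden. If $Z$ is the density of the interacting system with respect to the independent one, then $F=\E[Z\mid Y]$ is the corresponding density of $Y$. We must show that $F$ is close to one.

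For a function of independent variables, the distance to the mean is controlled by the square sum of its one-coordinate differences. Removing a particle that lies in $A$ changes $Z$ by a relative amount of order $\sqrt{\ell/N}$. After conditioning on $Y$, effectively only the $Np$ visible particles contribute to the square sum. This gives
\[
\sqrt{Np}\cdot\sqrt{\ell/N}=\sqrt{p\ell},
\]
which is the rate in (ii). A truncated version of the argument gives (i).

For (iii) we go to second order. The mixed difference of $Z$ in two particles of $A$ has relative size $\ell/N$, and there are about $(Np)^2$ visible pairs. Their contribution is $Np\cdot\ell/N=p\ell$. What remains is the part of $F$ that is a sum of one-particle terms. It is determined by the law of a single particle, for which the same mixed difference estimate yields a closed Gronwall inequality.

For large $T$ we can bound $Z$ only in $L^q$ with $q$ slightly above one, so the square function inequalities are needed in $L^q$. Finally, a dyadic decomposition in $p$ takes us from fixed sets to the top $k$ particles without further loss.

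\section{Assumptions and main results}\label{S_results}

Let $\Ccal=C([0,T];\R^d)$. The coefficients $\sigma(t,x)\in\R^{d\times d'}$, $b(t,x)\in\R^d$, $B(t,x,z)\in\R^{d'}$ and $g(t,x,y)\in\R^m$ are Borel functions of $t\in[0,T]$, $x,y\in\Ccal$ and $z\in\R^m$. They depend on $x,y$ only through their restrictions to $[0,t]$. We fix throughout a weak solution $(X,W)$ of \eqref{eq_MKV}. It is understood that, for each $t$, the integral $\bar g(t,x)=\int g(t,x,y)\mu(dy)$ converges absolutely for $\mu$-a.e.\ $x$.

To break ties, let $U$ be uniform on $[0,1]$ and independent of $(X,W)$. Write $\lambda$ for the law of $(X,W,U)$ and $\Xcal$ for its state space. Note that $\lambda$ has no atoms. Let $\xi^i=(X^i,W^i,U^i)$, $i\in\N$, be the coordinates under $\P=\lambda^{\otimes\N}$. The filtration $(\Fcal_t)$ is generated by the processes $X^i,W^i$, with the $U^i$ known at time zero. Put
\[
G(t,x,y)=g(t,x,y)-\bar g(t,x),\qquad G^{ij}_t=G(t,X^i,X^j),
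\]
\[
\widetilde B^i_t(z)=B\big(t,X^i,\bar g(t,X^i)+z\big)-B\big(t,X^i,\bar g(t,X^i)\big).
\]
For given $N$, let $\bm W=(W^1,\ldots,W^N)$ and define $\Delta=(\Delta^1,\ldots,\Delta^N)$ and $Z^N$ by
\begin{equation}\label{eq_Z}
\Delta^i_t=\widetilde B^i_t\Big(\frac1N\sum_{j=1}^NG^{ij}_t\Big),\qquad
Z^N_t=\exp\Big(\int_0^t\Delta_s\cdot d\bm W_s-\frac12\int_0^t|\Delta_s|^2ds\Big).
\end{equation}

\begin{assumption}\label{A_basic}
\begin{itemize}
\item[(a)] For some $L>0$, the map $z\mapsto B(t,x,z)$ is $L$-Lipschitz for all $t,x$.
\item[(b)] $\int_0^T\E\big[|G^{11}_t|^2+|G^{12}_t|^2\big]dt<\infty$.
\item[(c)] $\E[Z^N_T]=1$ for every $N$.
\end{itemize}
\end{assumption}

Given $\xi^i$, the variables $G^{ij}_t$, $j\ne i$, are independent and centered. Hence (a) and (b) imply
\begin{equation}\label{eq_energy}
\sup_N\E\int_0^T|\Delta_t|^2dt<\infty,
\end{equation}
so $Z^N$ is well defined. Condition (c) says that the particle system can be constructed by a change of measure. Indeed, by Girsanov's theorem, under $d\Q^N=Z^N_T\,d\P$ the processes $X^1,\ldots,X^N$ solve \eqref{eq_particles} with the Brownian motions $W^i-\int_0^\cdot\Delta^i_sds$, and their initial law is unchanged. As in \cite{KLZ1}, this is what we mean by the interacting system.

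The rates require one or both of the following conditions.

\begin{assumption}\label{A_subG}
There is $K$ such that $\|\sum_{j=1}^nG^{1j}_t\|_r\le K\sqrt{rn}$ for all $n\in\N$, $r\ge2$ and $t\le T$.
\end{assumption}

\begin{assumption}\label{A_smooth}
For all $t,x$, the map $z\mapsto B(t,x,z)$ has an $L$-Lipschitz derivative.
\end{assumption}

\begin{remark}[comparison with earlier hypotheses]
Assumptions~\ref{A_basic}(a) and \ref{A_subG} imply \ref{A_basic}(b), and by Lemma~\ref{L_UI}(b) they imply \ref{A_basic}(c). Assumption~\ref{A_subG} is the second of the two moment bounds in \cite[Assumption~2.3]{KLZ1}, written in terms of norms. Thus the hypotheses of \cite{KLZ1,KLZ2} imply all three of ours. For bounded $g$, Assumption~\ref{A_subG} follows from Hoeffding's inequality applied conditionally on $\xi^1$.
\end{remark}

For a measurable function $V$ of $\xi^1,\ldots,\xi^N$, the total variation distance between its laws in the two systems is
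\[
d_N(V)=\sup_{E\in\sigma(V)}|\Q^N(E)-\P(E)|=\tfrac12\big\|\E[Z^N_T\mid V]-1\big\|_1 .
\]
We consider two choices of $V$. For a Borel set $A\subset\Xcal$, the \emph{censored configuration} is $Y_A=(Y^1,\ldots,Y^N)$, where $Y^i=\xi^i$ if $\xi^i\in A$, and $Y^i$ is a cemetery point otherwise. Next, a Borel function $\phi\colon\Ccal\to\R$, called a \emph{score}, ranks the particles by the lexicographic order of $(\phi(X^i),U^i)$. Given scores $\phi_1,\ldots,\phi_n$, we let $\Top_k$ record, for each score, the ordered list of the pairs $(i,X^i)$ of the $k$ highest ranked particles.

Set $\omega(p)=p\log(e/p)$ for $0<p\le1$, and $\omega(p)=1$ for $p>1$. This function is nondecreasing and concave, and $\omega(up)\le u\,\omega(p)$ for $u\ge1$.

\begin{theorem}\label{T_main}
Let Assumption~\ref{A_basic} hold and fix $n\in\N$.
\begin{itemize}
\item[(i)] There is a nondecreasing function $\varepsilon$ with $\varepsilon(0+)=0$ such that
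\[
d_N(Y_A)\le\varepsilon\big(\lambda(A)\vee N^{-1}\big)\qquad\text{and}\qquad d_N(\Top_k)\le\varepsilon(k/N)
\]
for all $N\in\N$, all Borel sets $A$, all $k\in[N]$ and all scores $\phi_1,\ldots,\phi_n$.
\item[(ii)] Under Assumption~\ref{A_subG} one can take $\varepsilon=C\sqrt\omega$.
\item[(iii)] Under Assumptions~\ref{A_subG} and \ref{A_smooth} one can take $\varepsilon=C\omega$.
\end{itemize}
The constant $C$ depends only on $T,L,K,m,n$.
\end{theorem}

It follows that if $k_N=o(N)$, any sequence of statistics of $\Top_{k_N}$ converges in law under $\Q^N$ exactly when it does under $\P$, and the limits agree. Let $d=1$. The choice $k=1$, $\phi(x)=x_T$ recovers \cite[Theorem~2.4]{KLZ1}. The sets $A=\{x_T>a_Nu+b_N\}$, whose probability is $O(1/N)$ when the limiting distribution function is positive at $u$, recover the main theorem of \cite{KLZ2}. The scores $\phi_a(x)=x_{T_a}$ show that the maxima at times $T_1,\ldots,T_n$ have the same joint limits in both systems, so asymptotic independence carries over as expected in \cite{KLZ1}. Letting $k_N\to\infty$ shows that any condition ensuring a limit law for intermediate order statistics of the independent system does so for the interacting one, as asked in \cite{KLZ2}.

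As observed in \cite{KLZ1}, the normalized maximum need not have a limit as a continuous process. The two systems can still be compared at the level of processes.

\begin{proposition}\label{P_envelope}
Let Assumption~\ref{A_basic} hold with $d=1$. Let $I\subset[0,T]$ be compact, and suppose that the law of $X_t$ is unbounded above for each $t\in I$. Then $d_N\big((\max_{i\le N}X^i_t)_{t\in I}\big)\to0$.
\end{proposition}

\begin{proof}
Fix $u\in\R$. Let $A=\{\max_{t\in I}x_t>u\}$ and $E_N=\{\max_{i\le N}X^i_t>u\text{ for all }t\in I\}$. By path continuity, each $t\in I$ has a neighborhood on which $X$ stays above $u$ with positive probability. Finitely many of these cover $I$, so $\P(E_N)\to1$. The event $E_N$ belongs to $\sigma(Y_A)$, and on it the process of maxima is a function of $Y_A$. For any event $E$ determined by that process we thus have $E\cap E_N\in\sigma(Y_A)$, and
\begin{equation}\label{eq_localize}
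\P(E)-\Q^N(E)\le\P(E\cap E_N)-\Q^N(E\cap E_N)+\P(E_N^c)\le d_N(Y_A)+\P(E_N^c).
\end{equation}
The same bound holds for $E^c$. The upper limit of the distance is therefore at most $\varepsilon(\lambda(A))$, which tends to zero as $u\to\infty$.
\end{proof}

\begin{remark}[Poisson approximation]
Let $A\subset\Ccal$ have probability $p=\mu(A)\ge1/N$. Under $\P$, the trajectories that fall in $A$ form a $\mathrm{Bin}(N,p)$ number of independent samples from $\mu(\cdot\mid A)$. The total variation distance between $\mathrm{Bin}(N,p)$ and $\mathrm{Poisson}(Np)$ is at most $p$ \cite{BH}. Under $\Q^N$, the point process $\sum_i\bm1_A(X^i)\delta_{X^i}$ on path space is therefore within distance $\varepsilon(p)+p$ of a Poisson process with intensity $N\mu|_A$.
\end{remark}

\begin{remark}[interaction in the volatility]\label{R_vol}
A comparison of trajectories in total variation is impossible in general when the volatility depends on the empirical measure. Take $dX^{i,N}_t=f(\frac1N\sum_jX^{j,N}_0)\,dW^i_t$ with Gaussian initial positions and $f$ positive and strictly increasing. The quadratic variation of any one path then tells the two systems apart with probability one.
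\end{remark}

\section{Examples}\label{S_examples}

The first two examples show that Theorem~\ref{T_main} is optimal. In both, the interaction adds a common random shift to independent Gaussian variables, and the next lemma detects such a shift.

\begin{lemma}\label{L_lower}
There is $c_0\in(0,1)$ with the following property. Let $\zeta_{(k)}$ be the $k$th largest of $N$ independent standard normal variables, where $k\le c_0N$, and let $\eta$ be independent of them. Then the total variation distance between the laws of $\zeta_{(k)}$ and $\zeta_{(k)}+\eta$ is at least
\[
\tfrac16\big|1-\E[e^{\mathrm is\eta}]\big|,\qquad\text{where } s=\tfrac18\sqrt{N\omega(k/N)} .
\]
\end{lemma}

\begin{proof}
Let $\bar\Phi$ be the standard normal tail function. Define $u_-<u_+$ by $N\bar\Phi(u_\pm)=m_\pm:=ke^{\mp4/\sqrt k}$. Since $\bar\Phi(u_-)\le e^4k/N$ and $\bar\Phi^{-1}(x)\sim\sqrt{2\log(1/x)}$ as $x\to0$, we have $u_-\ge\sqrt{\log(eN/k)}$ if $c_0$ is small enough. The inequality $-(\log\bar\Phi)'(u)\ge u$ gives $u_-(u_+-u_-)\le8/\sqrt k$, so $u_+-u_-\le1/s$.

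The number of variables above $u_\pm$ has mean $m_\pm$ and variance at most $m_\pm$. By Chebyshev's inequality, $\P(\zeta_{(k)}>u_+)$ and $\P(\zeta_{(k)}\le u_-)$ are both bounded by
\[
\frac{m_\pm}{(k-m_\pm)^2}=\frac1{4k\sinh^2(2/\sqrt k)}\le\frac1{16}.
\]
Hence $|\E e^{\mathrm is\zeta_{(k)}}|\ge\E\cos(s(\zeta_{(k)}-u_-))\ge\frac78\cos1-\frac18>\frac13$. The two characteristic functions thus differ at $s$ by at least $\frac13|1-\E e^{\mathrm is\eta}|$. This difference is at most twice the total variation distance.
\end{proof}

In the examples $d=d'=m=1$, $b=0$, the score is $\phi(x)=x_T$, and $\bar X=\frac1N\sum_jX^j$. Since $d_N(\Top_k)$ is nondecreasing in $k$, a lower bound of order $\omega(k/N)$ or $\sqrt{\omega(k/N)}$ for $k\le c_0N$ extends to all $k\le N$ once $N\ge1/c_0$.

\begin{example}[Gaussian particles]\label{ex_Gauss}
Take $\sigma=1$, $g(t,x,y)=y_t$, $B(t,x,z)=\frac12(z-x_t)$ and standard normal initial positions. This is an instance of \cite[Example~3.1]{KLZ1}. The limit $X$ is a stationary Ornstein--Uhlenbeck process with standard normal marginals, and all three assumptions hold.

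In both systems $\bar X_T$ is a centered Gaussian variable independent of the vector $(X^i_T-\bar X_T)_{i\le N}$. This vector has the same law in both, because it solves the same linear equation. The variance of $\bar X_T$ is $1/N$ under $\P$ and $(1+T)/N$ under $\Q^N$. So the interacting positions at time $T$ are distributed as independent standard normal variables plus a common independent shift $\eta\sim N(0,T/N)$. Lemma~\ref{L_lower} gives the lower bound $\frac16(1-e^{-T\omega(k/N)/128})$. Together with Theorem~\ref{T_main}(iii), this shows that for all $N\ge1/c_0$ and $k\in[N]$,
\[
c\,\frac kN\log\frac{eN}k\le d_N(\Top_k)\le C\,\frac kN\log\frac{eN}k .
\]
\end{example}

\begin{example}[a corner in the drift, and infinite variance]
Take $T=1$, $\sigma=1$, $g(t,x,y)=y_0$ and $B(t,x,z)=\psi(z)-x_0$, where $\psi$ is Lipschitz, $\psi(0)=0$, and $X_0$ is centered. Then $X_1=W_1$. Also $\Delta^i_t=\psi(\bar X_0)$ is $\Fcal_0$-measurable and constant in time, so Assumption~\ref{A_basic}(c) holds. Under $\Q^N$ the terminal positions are independent standard normal variables plus the independent shift $\eta=\psi(\bar X_0)$.

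First let $\psi(z)=|z|$ and $X_0\sim N(0,1)$, so that Assumptions~\ref{A_basic} and \ref{A_subG} hold. With $u=s/\sqrt N\le\frac18$ we have $|1-\E e^{\mathrm is\eta}|\ge\E\sin(u|X_0|)\ge u/2$. Thus $d_N(\Top_k)\ge c\sqrt{\omega(k/N)}$, and the rate in (ii) is attained.

Next let $\psi(z)=z$ and $\E e^{\mathrm iuX_0}=e^{-|u|^\alpha}$ with $1<\alpha<2$. The interaction has finite moments of every order below $\alpha$, and only part (b) of Assumption~\ref{A_basic} fails. For $k=\lceil N^{2-2/\alpha}\rceil=o(N)$ we get $\E e^{\mathrm is\eta}=\exp(-s^\alpha N^{1-\alpha})\to0$. Hence $\liminf_Nd_N(\Top_k)\ge\frac16$, and the conclusion of (i) fails.
\end{example}

\begin{example}[Fr\'echet limits]
Keep the coefficients of Example~\ref{ex_Gauss}, but let $X_0$ be centered with finite variance and a regularly varying upper tail. The moment bounds of \cite{KLZ1} now fail, while Assumption~\ref{A_basic} holds. For part (c), note that given $\Fcal_0$ the process $\Delta^i=\frac12\bar X$ is Gaussian with bounded mean and variance, so Novikov's criterion applies conditionally on short intervals. The variable $X_T$ is $e^{-T/2}X_0$ plus an independent Gaussian variable, so it too has a regularly varying upper tail. By \cite[Theorem~1.2.1]{HF} and Theorem~\ref{T_main}(i), the normalized maxima of the interacting system have a Fr\'echet limit.
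\end{example}

\begin{example}[rank-based diffusions]
Consider
\[
dX^{i,N}_t=h\Big(\frac1N\sum_{j=1}^N\bm1_{\{X^{j,N}_t\le X^{i,N}_t\}}\Big)dt+\sqrt2\,dW^i_t
\]
with $h$ Lipschitz on $[0,1]$ and any initial law. The limiting equation has a weak solution \cite{Lac18}, and $g$ is bounded. After extending $h$ to $\R$, part (ii) of Theorem~\ref{T_main} applies, and so does part (iii) if $h'$ is Lipschitz.

Now take the stationary setting of \cite[Example~3.2]{KLZ1}. There the distribution function $F$ of $X_T$ solves $F'=\int_0^Fh(u)du$, with $\int_0^1h(u)du=0$ and $h(1)\ne0$, and it satisfies the von Mises condition. Note that $(1-F)/F'\to1/|h(1)|$ at infinity. Let $k\to\infty$ with $k/N\to0$, and let $X^{(k+1)}_T$ be the $(k+1)$th largest position. The normal limit for i.i.d.\ intermediate order statistics under the von Mises condition \cite[Theorem~2.2.1]{HF} carries over, and gives
\[
|h(1)|\sqrt k\,\big(X^{(k+1)}_T-F^{-1}(1-k/N)\big)\Rightarrow N(0,1)\qquad\text{under }\Q^N .
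\]
\end{example}

\section{Key lemmas}\label{S_lemmas}

From now on we write $Z=Z^N$. For $S\subset[N]$ with $|S|\le2$, we remove the particles in $S$ by setting
\[
H^{(S),i}_t=\frac1N\sum_{j\in[N]\setminus S}G^{ij}_t,\qquad \Delta^{(S),i}_t=\bm1_{\{i\notin S\}}\widetilde B^i_t\big(H^{(S),i}_t\big),
\]
and defining $Z^{(S)}$ from $\Delta^{(S)}$ as in \eqref{eq_Z}. Thus $Z^{(S)}$ does not depend on $\xi^i$, $i\in S$. We write $(i)$ and $(ij)$ for $(\{i\})$ and $(\{i,j\})$, and omit $S$ when it is empty. The relative differences of the density are
\begin{equation}\label{eq_R}
R^{(i)}=\frac{Z-Z^{(i)}}{Z^{(i)}},\qquad R^{(ij)}=\frac{Z-Z^{(i)}-Z^{(j)}+Z^{(ij)}}{Z^{(ij)}} .
\end{equation}
The first lemma contains all the integrability that we need from the densities.

\begin{lemma}[integrability of the density]\label{L_UI}
\begin{itemize}
\item[(a)] Under Assumption~\ref{A_basic}, the family $(Z^N_T)_{N\in\N}$ is uniformly integrable.
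\item[(b)] Under Assumptions~\ref{A_basic}(a) and \ref{A_subG}, each $Z^{(S)}$ is a martingale. Moreover, there is $q_0\in(1,2]$, depending only on $T,L,K$, such that $\|Z^{(S)}_T\|_{q_0}\le C$.
\end{itemize}
\end{lemma}

The next two lemmas concern general functions of $\xi^1,\ldots,\xi^N$. Let $\E_i$ denote integration over $\xi^i$ with the other coordinates fixed. Put $D_i=\mathrm{Id}-\E_i$ and $D_S=\prod_{i\in S}D_i$.

\begin{lemma}[square function inequalities]\label{L_square}
For $1<q<\infty$ and $F=F(\xi^1,\ldots,\xi^N)\in L^q$,
\begin{align}
\|F-\E F\|_q&\le C(q)\Big\|\Big(\sum_i|D_iF|^2\Big)^{1/2}\Big\|_q,\label{eq_sq1}\\
\Big\|F-\E F-\sum_i\big(\E[F\mid\xi^i]-\E F\big)\Big\|_q&\le C(q)\Big\|\Big(\sum_{i<j}|D_iD_jF|^2\Big)^{1/2}\Big\|_q.\label{eq_sq2}
\end{align}
\end{lemma}

Fix $A\subset\Xcal$. Let $J_i$ be the conditional expectation given $Y^i$ and $(\xi^j)_{j\ne i}$, and put $\Pi_i=J_i-\E_i$ and $\Pi_S=\prod_{i\in S}\Pi_i$. By independence, operators with different indices commute and $\E[\,\cdot\mid Y_A]=J_1\cdots J_N$. Since $D_iJ_i=\Pi_i=J_i\Pi_i$, we obtain
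\begin{equation}\label{eq_commute}
D_S\,\E[V\mid Y_A]=\E[\Pi_SV\mid Y_A].
\end{equation}
The operator $\Pi_i$ annihilates functions that do not depend on $\xi^i$, and it commutes with multiplication by such functions. The following lemma makes precise that only about $Np$ coordinates count after censoring.

\begin{lemma}[gain from censoring]\label{L_censor}
Let $p=\lambda(A)\in(0,\frac12]$. Let $\widehat\P_S$ be the product measure under which $\xi^i$ has law $\widehat\lambda=\frac12(\lambda+\lambda(\cdot\mid A))$ for $i\in S$ and law $\lambda$ for $i\notin S$.
\begin{itemize}
\item[(a)] For $V\in L^2$, $\ \E|\Pi_iV|^2\le25\,\E\big[(p+\bm1_A(\xi^i))V^2\big]$.
\item[(b)] If $Np\ge1$, $\nu\in\{1,2\}$ and $r\ge2$, then for any $V_S\in L^{2r}(\widehat\P_S)$,
\[
\Big\|\Big(\sum_{|S|=\nu}|\Pi_SV_S|^2\Big)^{1/2}\Big\|_r\le C(r)(Np)^{\nu/2}\max_{|S|=\nu}\|V_S\|_{2r,\widehat\P_S}.
\]
\end{itemize}
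\end{lemma}

We will use (b) with $V_S=R^{(S)}_T$. This requires moments of stochastic integrals given that one or two particles lie in $A$. Under such a conditioning their driving noises are no longer Brownian motions, and the next lemma replaces the Burkholder--Davis--Gundy (BDG) inequality.

\begin{lemma}[martingales on a rare event]\label{L_BDG}
On any filtered probability space, let $M$ be a continuous local martingale with $M_0=0$, let $E$ be an event of positive probability, and put $\P_E=\P(\cdot\mid E)$. For $r\ge2$,
\[
\|M_t\|_{r,\P_E}\le C(r)\sqrt{\log(e/\P(E))}\;\big\|\langle M\rangle_t^{1/2}\big\|_{2r,\P_E}.
\]
\end{lemma}

For Borel sets $A_1,A_2\subset\Xcal$ with $\lambda(A_j)\ge1/N$, write
\begin{equation}\label{eq_tP}
\tP=\P(\,\cdot\mid\xi^1\in A_1,\ \xi^2\in A_2),\qquad \ell_j=\log(e/\lambda(A_j)),\quad j=1,2 .
\end{equation}
The choice $A_j=\Xcal$, for which $\ell_j=1$, is allowed. The following is the central estimate.

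\begin{lemma}[removing one or two particles]\label{L_cavity}
Let Assumptions~\ref{A_basic} and \ref{A_subG} hold and let $r\ge2$. There is $N_0(r)$ such that for all $N\ge N_0(r)$, $t\le T$ and $A_1,A_2$ as above,
\[
\Big\|\max_{|S|\le2}Z^{(S)}_t/Z_t\Big\|_r\le C(r),\qquad \|R^{(1)}_t\|_{r,\tP}\le C(r)\sqrt{\ell_1/N}.
\]
If Assumption~\ref{A_smooth} holds as well, then $\|R^{(12)}_t\|_{r,\tP}\le C(r)\sqrt{\ell_1\ell_2}/N$.
\end{lemma}

The last lemma handles the one-particle terms on the left of \eqref{eq_sq2}.

\begin{lemma}[the law of one particle]\label{L_one}
Let Assumptions~\ref{A_basic}--\ref{A_smooth} hold and put $\rho_t=\E[Z_t\mid\xi^1]$. There is $N_0$ such that for $N\ge N_0$ and $\lambda(A)\ge1/N$,
\[
\E\big[(\rho_T-1)^2\mid\xi^1\in A\big]^{1/2}\le\frac CN\log\frac e{\lambda(A)} .
\]
\end{lemma}

\section{Proofs of the key lemmas}\label{S_lemma_proofs}

\subsection{Proof of Lemma~\ref{L_UI}}

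\paragraph{Part (a).}
Let $v=1/(72L^2)$. Divide $[0,T]$ into finitely many intervals $I$ with $\int_I\E|G^{12}_t|^2dt\le v$. For one such interval $I=[t_0,t_1]$, put $Z_I=Z_{t_1}/Z_{t_0}$ and $V=\int_I|\Delta_t|^2dt$. As $\E[Z_I\mid\Fcal_{t_0}]=1$, for any event $E$ and any $y>0$ we have
\[
\E[Z_{t_1}\bm1_E]\le\E[Z_{t_0}\bm1_{\{Z_{t_0}>y\}}]+y\,\E[Z_I\bm1_E].
\]
By induction over the intervals, it suffices to show that $Z_I$ is uniformly integrable in $N$. We claim that
\begin{equation}\label{eq_tail}
\limsup_{N\to\infty}\P(V\ge u)\le\sqrt2\,e^{-2u},\qquad u>0.
\end{equation}
Assume this for now. Let $Z'_I$ be obtained from $Z_I$ by stopping when $\int_{t_0}^\cdot|\Delta_t|^2dt$ reaches $u$. Then $\E[(Z'_I)^2]\le e^u$. The variables $Z_I$ and $Z'_I$ have mean one and agree on $\{V<u\}$, so they have the same integral over $\{V\ge u\}$. By the Cauchy--Schwarz and Markov inequalities,
\[
\E[Z_I\bm1_{\{Z_I>y\}}]\le\E[Z'_I\bm1_{\{Z_I>y\}}]+\E[Z'_I\bm1_{\{V\ge u\}}]\le e^{u/2}\big(y^{-1/2}+\P(V\ge u)^{1/2}\big).
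\]
Sending $N$, $y$ and $u$ to infinity in this order proves uniform integrability.

To prove \eqref{eq_tail}, define for a kernel $f$ the seminorm
\[
[f]_N=\Big(\int_I\sum_{i=1}^N\Big|\frac1N\sum_{j=1}^Nf(t,X^i,X^j)\Big|^2dt\Big)^{1/2},
\]
so that $V\le L^2[G]_N^2$. Expand $G$ in the variable $y$ along an orthonormal basis $(e_a)$ of the centered functions in $L^2(\mu)$. Write $G=G'+G''$, where $G'=\sum_{a\le a_0}f_a(t,x)e_a(y)$ is a partial sum. With $\eta_a=N^{-1/2}\sum_je_a(X^j)$ we have
\[
[G']_N^2=\sum_{a,a'\le a_0}\eta_a\eta_{a'}\,\frac1N\sum_{i=1}^N\int_If_a(t,X^i)\cdot f_{a'}(t,X^i)\,dt .
\]
By the law of large numbers and the central limit theorem, this converges in law to $\sum_a\kappa_a\zeta_a^2$, where the $\zeta_a$ are independent standard normal variables, $\kappa_a\ge0$ and $\sum_a\kappa_a\le v$. Jensen's inequality gives $\E\exp(\sum_a\kappa_a\zeta_a^2/(4v))\le\E e^{\zeta_1^2/4}=\sqrt2$. Hence $\limsup_N\P([G']_N\ge x)\le\sqrt2e^{-x^2/(4v)}$.

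By the triangle inequality, $[G'']_N$ is at most the sum of the contributions of the terms $j\ne i$ and of the terms $j=i$. Since $G''$ is centered in $y$, the first contribution has second moment at most $\|G''\|^2$, where the norm is that of $L^2(I\times\Ccal^2,dt\otimes\mu\otimes\mu)$. The second equals $N^{-1}(\sum_i\chi_i^2)^{1/2}$, where $\chi_i=\|G''(\cdot,X^i,X^i)\|_{L^2(I)}$. The $\chi_i$ are i.i.d., and they are integrable by Assumption~\ref{A_basic}(b) and the Cauchy--Schwarz inequality. Thus $N^{-2}\sum_i\chi_i^2\le(N^{-1}\max_i\chi_i)(N^{-1}\sum_i\chi_i)\to0$ almost surely. Altogether,
\[
\limsup_N\P([G]_N\ge3x)\le\sqrt2e^{-x^2/(4v)}+x^{-2}\|G''\|^2 .
\]
Letting $a_0\to\infty$ and taking $x=\sqrt u/(3L)$ yields \eqref{eq_tail}.

\paragraph{Part (b).}
Assumption~\ref{A_subG} gives $\|\Delta^{(S),i}_t\|_r\le LK\sqrt{r/N}$, and then $\|\Delta^{(S)}_t\|_r\le LK\sqrt r$ by Minkowski's inequality. Summing the exponential series, we get $\E\exp(c|\Delta^{(S)}_t|^2)\le2$. Divide $[0,T]$ into intervals $I=[t_0,t_1]$ of length at most $c/6$. Put $V=\int_I|\Delta^{(S)}_t|^2dt$, $M=\int_I\Delta^{(S)}_t\cdot d\bm W_t$ and $Z_I=e^{M-V/2}$. Jensen's inequality gives $\E e^{6V}\le2$. By Novikov's criterion on each interval, $Z^{(S)}$ is a martingale. Moreover,
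\[
\E[Z_I^2]\le\E[e^{4M-8V}]^{1/2}\,\E[e^{6V}]^{1/2}\le\sqrt2 .
\]
For $0<\delta<1$, write $Z_I^{1+\delta}=Z_I^{1-\delta}Z_I^{2\delta}$. The conditional H\"older inequality gives $\E[Z_I^{1+\delta}\mid\Fcal_{t_0}]\le\E[Z_I^2\mid\Fcal_{t_0}]^\delta$. Applying H\"older's inequality once more,
\[
\E\big[(Z^{(S)}_{t_1})^{1+\delta}\big]\le\E\big[(Z^{(S)}_{t_0})^{(1+\delta)/(1-\delta)}\big]^{1-\delta}\,\E[Z_I^2]^\delta .
\]
A bound in $L^{1+\delta'}$ at time $t_0$ thus gives a bound in $L^{1+\delta}$ at time $t_1$, with $\delta=\delta'/(2+\delta')$. The number of intervals does not depend on $N$ or $S$, so the claim follows by induction. \qed

\subsection{Proof of Lemma~\ref{L_square}}

We use two classical inequalities, both valid for $1<q<\infty$. Burkholder's inequality \cite{Bur} states that martingale differences $d_j$ with values in a Hilbert space satisfy $\|\sum_jd_j\|_q\le C(q)\|(\sum_j|d_j|^2)^{1/2}\|_q$. Stein's inequality \cite[Chapter~IV]{Ste} states that for nested $\sigma$-algebras $\Gcal_j$, not necessarily distinct, and arbitrary $V_j\in L^q$,
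\[
\Big\|\Big(\sum_j|\E[V_j\mid\Gcal_j]|^2\Big)^{1/2}\Big\|_q\le C(q)\Big\|\Big(\sum_j|V_j|^2\Big)^{1/2}\Big\|_q .
\]

Let $\Gcal_{i,j}=\sigma(\xi^i,\ldots,\xi^j)$. The martingale differences of $F$ along $(\Gcal_{1,j})_j$ are $\E[D_jF\mid\Gcal_{1,j}]$. The two inequalities, applied in turn, give \eqref{eq_sq1}.

For $i<j$ put $d_{ij}=\E[D_iD_jF\mid\Gcal_{i,j}]=\E[D_jF\mid\Gcal_{i,j}]-\E[D_jF\mid\Gcal_{i+1,j}]$. Then
\[
\sum_{i<j}d_{ij}=\E[D_jF\mid\Gcal_{1,j}]-\big(\E[F\mid\xi^j]-\E F\big)\qquad\text{for each fixed }j.
\]
Call this variable $d_j$. The left side of \eqref{eq_sq2} is $\|\sum_jd_j\|_q$, and the $d_j$ are martingale differences along $(\Gcal_{1,j})_j$. Furthermore, the vector $(d_j)_j\in\R^N$ is the sum over $i$ of the vectors $(d_{ij}\bm1_{\{i<j\}})_j$. These are martingale differences along $\Gcal_{i,N}$ as $i$ decreases from $N$ to $1$. Two applications of Burkholder's inequality give
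\[
\Big\|\sum_jd_j\Big\|_q\le C(q)\Big\|\Big(\sum_jd_j^2\Big)^{1/2}\Big\|_q\le C(q)\Big\|\Big(\sum_j\sum_{i<j}d_{ij}^2\Big)^{1/2}\Big\|_q .
\]
Finally, $d_{ij}=\E[\E[D_iD_jF\mid\Gcal_{1,j}]\mid\Gcal_{i,N}]$, so two applications of Stein's inequality give \eqref{eq_sq2}. \qed

\subsection{Proof of Lemma~\ref{L_censor}}

Let $\E_i^A$ and $\widehat\E_i$ denote integration over $\xi^i$ against $\lambda(\cdot\mid A)$ and $\widehat\lambda$, respectively. We have $J_iV=V$ if $\xi^i\in A$, and $J_iV=(\E_iV-p\E^A_iV)/(1-p)$ otherwise. Hence $\Pi_i=w_i\Gamma_i$, where
\[
w_i=\bm1_A(\xi^i)+p\bm1_{A^c}(\xi^i),\qquad
\Gamma_iV=\bm1_A(\xi^i)(V-\E_iV)+\bm1_{A^c}(\xi^i)\frac{\E_iV-\E_i^AV}{1-p}.
\]
Since $|\Gamma_iV|\le|V|+4\widehat\E_i|V|$, the operator $\Gamma_i$ has norm at most $5$ on $L^s(\widehat\P_S)$ for $i\in S$ and $s\ge1$.

Put $v_i=p+\bm1_A(\xi^i)$, $v_S=\prod_{i\in S}v_i$ and $\Gamma_S=\prod_{i\in S}\Gamma_i$. Then $w_i^2\le v_i$, so
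\[
|\Pi_SV|^2\le v_S|\Gamma_SV|^2,\qquad\text{and also}\qquad v_S\,d\P=(2p)^{|S|}d\widehat\P_S .
\]
Part (a) follows by taking $S=\{i\}$. For (b), let $\Sigma=\sum_iv_i$. As $\sum_{|S|=\nu}v_S\le\Sigma^\nu$, H\"older's inequality for sums gives
\[
\Big(\sum_{|S|=\nu}|\Pi_SV_S|^2\Big)^{r/2}\le\Sigma^{\nu(r/2-1)}\sum_{|S|=\nu}v_S|\Gamma_SV_S|^r .
\]
By the Cauchy--Schwarz inequality under $\widehat\P_S$, the expectation of the right side is at most
\[
(2Np)^\nu\max_{|S|=\nu}\big\|\Sigma^{\nu(r/2-1)}\big\|_{2,\widehat\P_S}\,\|\Gamma_SV_S\|^r_{2r,\widehat\P_S}.
\]
Under $\widehat\P_S$, the variable $\Sigma$ is stochastically dominated by $Np+2+\mathrm{Bin}(N,p)$. Its $s$th moment is therefore at most $C(s)(Np)^s$ when $Np\ge1$. The last display is thus bounded by $C(r)(Np)^{\nu r/2}\max_S\|V_S\|^r_{2r,\widehat\P_S}$. \qed

\subsection{Proof of Lemma~\ref{L_BDG}}

We use the method of mixtures from the theory of self-normalized processes \cite{dlPKL}. Write $V=\langle M\rangle_t$, assume that the right side of the claim is finite, and take any $y>\|V^{1/2}\|_{2r,\P_E}$. Integrating the inequality $\E\exp(uM_t-u^2V/2)\le1$ over $u\sim N(0,y^{-2})$ shows that
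\[
\Psi=\P(E)\,\frac y{\sqrt{V+y^2}}\exp\Big(\frac{M_t^2}{2(V+y^2)}\Big)
\]
satisfies $\E[\Psi\mid E]\le1$. In particular $\|\log^+\Psi\|_{r,\P_E}\le C(r)$. Solving for $M_t^2$ and using $\log(1+x)\le x$, we get
\[
M_t^2\le(V+y^2)\Big(2\log^+\Psi+2\log\frac1{\P(E)}+\frac V{y^2}\Big).
\]
In $L^r(\P_E)$, the first factor has norm at most $2y^2$ and the second at most $C(r)\log(e/\P(E))$. By the Cauchy--Schwarz inequality, $\|M_t\|^2_{r,\P_E}\le C(r)y^2\log(e/\P(E))$. Now let $y$ decrease to $\|V^{1/2}\|_{2r,\P_E}$. \qed

\subsection{Proof of Lemma~\ref{L_cavity}}

Set $A_j=\Xcal$ and $\ell_j=1$ for $j\ge3$. Then $\tP$ is the product of the laws $\lambda(\cdot\mid A_j)$, and
\begin{equation}\label{eq_ell}
1\le\ell_j\le N,\qquad \sum_{j=1}^N\ell_j\le3N .
\end{equation}
In this proof, constants written without an argument do not depend on $r$.

\paragraph{Conditional moments of the interaction.}
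We first show that Assumption~\ref{A_subG} implies its own conditional version. With $\Sigma_n=\sum_{j=2}^{n+1}G^{1j}_t$, we claim that
\begin{equation}\label{eq_condG}
\E\big[|\Sigma_n|^r\mid\xi^1\big]^{1/r}\le C\sqrt{rn}\quad\text{a.s.},\qquad r\ge2,\ n\in\N .
\end{equation}
Arguing coordinatewise, we may take $m=1$. The assumption gives $\|\Sigma_n\|_r\le3K\sqrt{rn}$. Hence $\E\exp(c\Sigma_n^2/n)\le2$, and so $\E e^{u\Sigma_n}\le2e^{nu^2/(4c)}$ for $u\in\R$. Let $\varphi(u)=\E[e^{uG^{12}_t}\mid\xi^1]$. By conditional independence, $\E[\varphi(u)^n]=\E e^{u\Sigma_n}$. Taking $n$th roots and letting $n\to\infty$ yields $\varphi(u)\le e^{u^2/(4c)}$ almost surely. Thus $\E[e^{u\Sigma_n}\mid\xi^1]\le e^{nu^2/(4c)}$. Now \eqref{eq_condG} follows from $|x|^r\le(r/u)^r(e^{ux}+e^{-ux})$ with $u=\sqrt{r/n}$.

For any function $f$ on $\Xcal$,
\[
\|f\|_{r,\lambda(\cdot\mid A_j)}\le\|f\|_{r\ell_j,\lambda(\cdot\mid A_j)}\le\lambda(A_j)^{-1/(r\ell_j)}\|f\|_{r\ell_j,\lambda}\le e\|f\|_{r\ell_j,\lambda}.
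\]
We apply this to $G^{ij}_t$ as a function of $\xi^j$. If $i\ne j$ we freeze $\xi^i$ and use \eqref{eq_condG} with $n=1$. If $i=j$ we use Assumption~\ref{A_subG} with $n=1$. This gives the first of the bounds
\begin{equation}\label{eq_GH}
\|G^{ij}_t\|_{r,\tP}\le C\sqrt{r\ell_j},\qquad \|H^{(S),i}_t\|_{r,\tP}\le C\sqrt{r/N}.
\end{equation}
For the second, we estimate the terms of $H^{(S),i}_t$ with $j\in\{1,2,i\}$ by the first bound and \eqref{eq_ell}, and the sum of the remaining terms by \eqref{eq_condG}.

\paragraph{Stochastic integrals under $\tP$.}
For a progressively measurable $\theta=(\theta^1,\ldots,\theta^N)$ put
\[
\Ncal_r(\theta)=\sup_{t\le T}\Big(\sum_{i=1}^N\ell_i\|\theta^i_t\|^2_{r,\tP}\Big)^{1/2}.
\]
By Minkowski's inequality, $\|\theta_t\|_{r,\tP}\le\Ncal_r(\theta)$. We claim that
\begin{equation}\label{eq_SI}
\Big\|\int_0^t\theta_s\cdot d\bm W_s\Big\|_{r,\tP}\le C(r)\,\Ncal_{2r}(\theta).
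\end{equation}
Under $\tP$, the processes $W^3,\ldots,W^N$ are Brownian motions in the filtration enlarged by $\xi^1,\xi^2$, so the BDG inequality handles their joint contribution. Under $\P(\cdot\mid\xi^2\in A_2)$, the process $W^1$ is a Brownian motion in the filtration enlarged by $\xi^2$. Lemma~\ref{L_BDG}, applied under that measure with $E=\{\xi^1\in A_1\}$, bounds the contribution of $W^1$ by $C(r)\sqrt{\ell_1}\sup_t\|\theta^1_t\|_{2r,\tP}$. The same argument applies to $W^2$, and \eqref{eq_SI} follows.

\paragraph{First differences.}
Let $|S|\le1$ and $j\notin S$, and write $S'=S\cup\{j\}$. Put $\delta=\Delta^{(S)}-\Delta^{(S')}$ and
\[
a_t(S,j)=\log\frac{Z^{(S)}_t}{Z^{(S')}_t}=\int_0^t\delta_s\cdot d\bm W_s-\frac12\int_0^t\delta_s\cdot\big(\Delta^{(S)}_s+\Delta^{(S')}_s\big)ds .
\]
The Lipschitz condition gives $|\delta^j|\le L|H^{(S),j}|$, and $|\delta^i|\le L|G^{ij}|/N$ for $i\ne j$. From \eqref{eq_ell} and \eqref{eq_GH} we obtain
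\begin{equation}\label{eq_delta}
\Ncal_r(\Delta^{(S)})+\Ncal_r(\Delta^{(S')})\le C\sqrt r,\qquad\Ncal_r(\delta)\le C\sqrt{r\ell_j/N}.
\end{equation}
By \eqref{eq_SI} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eq_a}
\|a_t(S,j)\|_{r,\tP}\le C(r)\sqrt{\ell_j/N}.
\end{equation}

We also need exponential moments. Under $\P$ itself all $\ell_j$ equal one, and we may replace \eqref{eq_SI} by the BDG inequality in the form $\|M_t\|_r\le2\sqrt r\|\langle M\rangle_t^{1/2}\|_r$; see \cite{CK}. Then \eqref{eq_delta} gives $\|a_t(S,j)\|_r\le Cr/\sqrt N$ for all $r\ge2$, and hence $\E\exp(c\sqrt N|a_t(S,j)|)\le2$. Let $\Lambda_t$ be the maximum of $|a_t(S,j)|$ over the $N^2$ pairs $(S,j)$. Since $d\tP/d\P\le N^2$, the $\tP$-expectation of $\exp(c\sqrt N\Lambda_t)$ is at most $2N^4$. Therefore, as soon as $c\sqrt N\ge r$,
\begin{equation}\label{eq_Lambda}
\|e^{\Lambda_t}\|_{r,\tP}\le(2N^4)^{1/(c\sqrt N)}\le C .
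\end{equation}
We have $Z^{(S)}_t/Z_t\le e^{2\Lambda_t}$ for $|S|\le2$, and $|R^{(1)}_t|\le e^{\Lambda_t}|a_t(\emptyset,1)|$. The first two assertions now follow from \eqref{eq_a} and \eqref{eq_Lambda}, used with $2r$ in place of $r$.

\paragraph{Second differences.}
Let Assumption~\ref{A_smooth} hold. Dropping the time index, put
\[
a_1=\log\frac{Z^{(2)}}{Z^{(12)}},\qquad a_2=\log\frac{Z^{(1)}}{Z^{(12)}},\qquad a_{12}=\log\frac{Z\,Z^{(12)}}{Z^{(1)}Z^{(2)}} .
\]
Then $|a_1|,|a_2|\le\Lambda$ and $|a_{12}|\le2\Lambda$. Moreover,
\[
R^{(12)}=(e^{a_1}-1)(e^{a_2}-1)+e^{a_1+a_2}(e^{a_{12}}-1),
\]
so $|R^{(12)}|\le e^{4\Lambda}(|a_1||a_2|+|a_{12}|)$. By \eqref{eq_a}, \eqref{eq_Lambda} and H\"older's inequality, it remains to prove that
\begin{equation}\label{eq_a12}
\|a_{12}\|_{r,\tP}\le C(r)\sqrt{\ell_1\ell_2}/N\qquad\text{for all }r\ge2 .
\end{equation}

Put $\delta_1=\Delta^{(2)}-\Delta^{(12)}$, $\delta_2=\Delta^{(1)}-\Delta^{(12)}$ and $\gamma=\Delta-\Delta^{(1)}-\Delta^{(2)}+\Delta^{(12)}$. Since $\Delta-\gamma=\Delta^{(12)}+\delta_1+\delta_2$, expanding the squares gives
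\begin{equation}\label{eq_a12_formula}
a_{12}=\int_0^t\gamma\cdot d\bm W-\int_0^t\Big(\delta_1\cdot\delta_2+\gamma\cdot\big(\Delta-\tfrac12\gamma\big)\Big)ds .
\end{equation}
The first component of $\gamma$ is $\widetilde B^1(H^1)-\widetilde B^1(H^1-G^{12}/N)$, and the second is analogous. For $i\ge3$, the component $\gamma^i$ is a mixed second difference of $\widetilde B^i$ with increments $G^{i1}/N$ and $G^{i2}/N$. Hence
\[
|\gamma^1|\le\frac{L|G^{12}|}N,\qquad|\gamma^2|\le\frac{L|G^{21}|}N,\qquad|\gamma^i|\le\frac{L|G^{i1}||G^{i2}|}{N^2}\quad(i\ge3).
\]
By \eqref{eq_GH},
\[
\Ncal_r(\gamma)^2\le C(r)\Big(\ell_1\frac{\ell_2}{N^2}+\ell_2\frac{\ell_1}{N^2}+N\frac{\ell_1\ell_2}{N^4}\Big)\le C(r)\frac{\ell_1\ell_2}{N^2}.
\]
By \eqref{eq_delta} we also have $\Ncal_r(\delta_j)\le C(r)\sqrt{\ell_j/N}$ and $\Ncal_r(\Delta-\frac12\gamma)\le C(r)$. Applying \eqref{eq_SI} to the first integral in \eqref{eq_a12_formula}, and the Cauchy--Schwarz inequality to the second, proves \eqref{eq_a12}. \qed

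\subsection{Proof of Lemma~\ref{L_one}}

Take $A_1=A$ and $A_2=\Xcal$ in \eqref{eq_tP}, and write $\ell=\ell_1$. Let $q_0'$ be the conjugate exponent of $q_0$ and put $r=\max(4,q_0')$. We take $N$ large enough that Lemma~\ref{L_cavity} applies with exponent $2r$. If $1\in S$, then $Z^{(S)}_t$ is independent of $\xi^1$. The conditional H\"older inequality and Lemma~\ref{L_UI}(b) then give $|\E[Z^{(S)}_tV\mid\xi^1]|\le C\,\E[|V|^r\mid\xi^1]^{1/r}$, and so
\begin{equation}\label{eq_Holder}
\big\|\E[Z^{(S)}_tV\mid\xi^1]\big\|_{4,\tP}\le C\|V\|_{r,\tP}.
\end{equation}
In particular, $\rho_t-1=\E[Z^{(1)}_tR^{(1)}_t\mid\xi^1]$ is bounded in $L^2(\P)$ uniformly in $t$.

\paragraph{An equation for $\rho$.}
We have $Z_t=1+\sum_i\int_0^tZ_s\Delta^i_s\cdot dW^i_s$. The H\"older and Doob inequalities give $\E[(\int_0^TZ_s^2|\Delta_s|^2ds)^{1/2}]<\infty$. The integrals with $i\ge2$ are therefore martingales in the filtration enlarged by $\xi^1$, and their conditional means given $\xi^1$ vanish. For $i=1$, conditioning on $\xi^1$ amounts to integrating out the other coordinates, and this commutes with the integral against $W^1$. Indeed, this is clear for bounded elementary integrands $\theta$. It extends by density, since by the BDG and conditional Jensen inequalities both operations are continuous from the norm $\E[(\int_0^T|\theta_s|^2ds)^{1/2}]$ to $L^1$. We conclude that
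\begin{equation}\label{eq_rho}
\rho_t=1+\int_0^t\beta_s\cdot dW^1_s,\qquad\beta_t=\E[Z_t\Delta^1_t\mid\xi^1].
\end{equation}

\paragraph{The size of $\beta$.}
We drop the time index. By Taylor's formula, $|\Delta^1-\nabla\widetilde B^1(0)H^1|\le L|H^1|^2$. The matrix $\nabla\widetilde B^1(0)$ depends only on $\xi^1$ and has operator norm at most $L$. By symmetry in the particles $2,\ldots,N$,
\begin{equation}\label{eq_beta_split}
|\beta|\le L\big|\E[ZG^{12}\mid\xi^1]\big|+L\,\E\Big[Z\Big(\frac{|G^{11}|}N+|H^1|^2\Big)\,\Big|\,\xi^1\Big].
\end{equation}
In the last term we write $Z=Z^{(1)}(1+R^{(1)})$. By \eqref{eq_Holder}, \eqref{eq_GH} and Lemma~\ref{L_cavity}, its norm in $L^4(\tP)$ is at most $C\sqrt\ell/N$.

In the first term we use the decomposition
\begin{equation}\label{eq_Zsplit}
Z=Z^{(1)}+\big(Z^{(2)}-Z^{(12)}\big)+Z^{(12)}R^{(12)} .
\end{equation}
The bracket does not depend on $\xi^2$, while $\E_2G^{12}=0$, so it contributes nothing. By \eqref{eq_Holder}, the last summand contributes at most $C\|R^{(12)}\|_{2r,\tP}\|G^{12}\|_{2r,\tP}\le C\sqrt\ell/N$ in $L^4(\tP)$. For the first summand, let $\rho'=\E[Z^{(1)}\mid\xi^2]$, which also equals $\E[Z^{(1)}\mid\xi^1,\xi^2]$. By the Cauchy--Schwarz inequality and \eqref{eq_condG},
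\[
\big|\E[Z^{(1)}G^{12}\mid\xi^1]\big|=\big|\E[(\rho'-1)G^{12}\mid\xi^1]\big|\le C\|\rho'-1\|_2 .
\]
Now condition \eqref{eq_Zsplit} on $\xi^2$. The bracket is independent of $\xi^2$ and has mean zero, so
\[
\E[Z\mid\xi^2]-\rho'=\E[Z^{(12)}R^{(12)}\mid\xi^2].
\]
The right side has $L^2(\P)$ norm at most $C/N$, by symmetry and the case $A=\Xcal$ of \eqref{eq_Holder} and Lemma~\ref{L_cavity}. As $\E[Z\mid\xi^2]$ has the same law as $\rho$, we get $\|\rho'-1\|_2\le\|\rho-1\|_2+C/N$. Inserting these bounds in \eqref{eq_beta_split} yields
\begin{equation}\label{eq_beta}
\|\beta_t\|_{4,\tP}\le C\Big(\|\rho_t-1\|_2+\frac{\sqrt\ell}N\Big).
\end{equation}

\paragraph{Conclusion.}
First take $A=\Xcal$. The It\^o isometry in \eqref{eq_rho}, together with \eqref{eq_beta}, gives
\[
\|\rho_t-1\|_2^2\le C\int_0^t\big(\|\rho_s-1\|_2^2+N^{-2}\big)ds .
\]
By Gronwall's lemma, $\|\rho_t-1\|_2\le C/N$. For general $A$, \eqref{eq_beta} now reads $\|\beta_t\|_{4,\tP}\le C\sqrt\ell/N$. Applying Lemma~\ref{L_BDG} to \eqref{eq_rho}, with exponent $2$ and $E=\{\xi^1\in A\}$, gives $\|\rho_T-1\|_{2,\tP}\le C\ell/N$. \qed

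\section{Proof of Theorem~\ref{T_main}}\label{S_proof}

Write $F_A=\E[Z_T\mid Y_A]$, so that $d_N(Y_A)=\frac12\|F_A-1\|_1$. If $A\subset A'$, then $Y_A$ is a function of $Y_{A'}$, and hence $\|F_A-1\|_q\le\|F_{A'}-1\|_q$ for $q\ge1$. Since $\lambda$ has no atoms, a bound for all sets with $\lambda(A)=p$ extends to all sets with $\lambda(A)\le p$. Steps 1--3 treat censored configurations, and Step 4 passes to ranked particles.

\paragraph{Step 1: square integrable interactions.}
Under Assumption~\ref{A_basic} we show that
\begin{equation}\label{eq_eps0}
\varepsilon_0(p):=\sup_N\sup_{\lambda(A)\le p}d_N(Y_A)\to0\qquad\text{as }p\to0 .
\end{equation}
Let $|\cdot|_T$ denote the norm of $L^2([0,T])$, and define the $\R^2$-valued variables
\[
\Theta^{(S)}=\Big(\int_0^T\Delta^{(S)}_t\cdot d\bm W_t,\ |\Delta^{(S)}|_T\Big).
\]
Then $Z_T=f(\Theta)$ with $f(u,w)=e^{u-w^2/2}$. The laws of $\Theta$ are tight by \eqref{eq_energy}, and $Z_T$ is uniformly integrable by Lemma~\ref{L_UI}(a). Given $\delta>0$, multiplying $f$ by a smooth cutoff therefore yields a bounded Lipschitz function $f_\delta$ with $\sup_N\|Z_T-f_\delta(\Theta)\|_1\le\delta$.

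Let $\lambda(A)=p\le\frac12$ and $F'=\E[f_\delta(\Theta)\mid Y_A]$. Then $\|F_A-1\|_1\le2\delta+\|F'-\E F'\|_2$. Note that $\Pi_1f_\delta(\Theta^{(1)})=0$. By \eqref{eq_sq1}, \eqref{eq_commute}, symmetry and Lemma~\ref{L_censor}(a),
\[
\|F'-\E F'\|_2^2\le CN\,\E\big|\Pi_1\big(f_\delta(\Theta)-f_\delta(\Theta^{(1)})\big)\big|^2
\le C(\delta)\,\E\big[(p+\bm1_A(\xi^1))\,N|\Theta-\Theta^{(1)}|^2\big].
\]
So \eqref{eq_eps0} follows, on letting $p\to0$ and then $\delta\to0$, once we know that $N|\Theta-\Theta^{(1)}|^2$ is uniformly integrable in $N$. To check this, we use that a family has uniformly integrable squares if it can be approximated uniformly in $L^2$ by families bounded in $L^4$.

Put $\theta=\sqrt N(\Delta-\Delta^{(1)})$ and $M=\int_0^\cdot\theta_t\cdot d\bm W_t$. Then $N|\Theta-\Theta^{(1)}|^2\le M_T^2+|\theta|_T^2$, and
\[
|\theta|_T^2\le2L^2\Big|\frac1{\sqrt N}\sum_{j=2}^NG^{1j}\Big|_T^2+\frac{2L^2}N\sum_{i=1}^N|G^{i1}|_T^2 .
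\]
The last term is uniformly integrable, being a multiple of an average of uniformly integrable variables. In the first term, write $G=G'+G''$, where $G'$ is obtained by truncating $G$ and recentering in $y$. The sum formed with the bounded kernel $G'$ is bounded in $L^4$. The sum formed with $G''$ has second moment at most $\|G''\|^2_{L^2(dt\otimes\mu\otimes\mu)}$, which is small when the truncation level is high. Hence $|\theta|_T^2=\langle M\rangle_T$ is uniformly integrable.

Finally, let $\tau$ be the time at which $\langle M\rangle$ reaches a level $u$, or $T$ if it does not. Then $\E M_\tau^4\le Cu^2$, while $\E(M_T-M_\tau)^2=\E(\langle M\rangle_T-u)^+\to0$ uniformly in $N$ as $u\to\infty$. So $M_T^2$ is uniformly integrable too, and \eqref{eq_eps0} is proved.

\paragraph{Step 2: bounding the square functions.}
Let $\nu=1$ in case (ii) and $\nu=2$ in case (iii). Fix $q=(1+q_0)/2$ and define $r>4$ by $1/q=1/q_0+2/r$. In this step and the next we prove that
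\begin{equation}\label{eq_Lq}
\|F_A-1\|_q\le C\,\omega(p)^{\nu/2}\qquad\text{whenever }p\ge\lambda(A)\vee N^{-1}.
\end{equation}
The left side is always bounded, by Lemma~\ref{L_UI}(b), and $\omega(p)\ge p\wedge1$. We may thus assume that $p\le\frac12$, and that $N$ exceeds the thresholds in Lemma~\ref{L_cavity} (for exponent $2r$) and in Lemma~\ref{L_one}. We may also assume that $\lambda(A)=p$. Put $\ell=\log(e/p)$.

Let $|S|=\nu$. In the numerators of \eqref{eq_R}, every term other than $Z$ is annihilated by $\Pi_S$. As $Z^{(S)}$ does not depend on the particles in $S$, we get
\[
\Pi_SZ_T=Z^{(S)}_T\,\Pi_SR^{(S)}_T .
\]
After relabeling, $\widehat\P_S$ is an average of measures of the form \eqref{eq_tP} with $A_1,A_2\in\{A,\Xcal\}$. Lemma~\ref{L_cavity} therefore gives $\|R^{(S)}_T\|_{2r,\widehat\P_S}\le C(\ell/N)^{\nu/2}$. We now apply \eqref{eq_commute} with the conditional Jensen inequality, then H\"older's inequality, and then Lemmas~\ref{L_UI}(b), \ref{L_cavity} and \ref{L_censor}(b):
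\begin{equation}\label{eq_sqbound}
\begin{aligned}
\Big\|\Big(\sum_{|S|=\nu}|D_SF_A|^2\Big)^{1/2}\Big\|_q
&\le\Big\|\Big(\sum_{|S|=\nu}|\Pi_SZ_T|^2\Big)^{1/2}\Big\|_q\\
&\le\|Z_T\|_{q_0}\,\Big\|\max_{|S|=\nu}\frac{Z^{(S)}_T}{Z_T}\Big\|_r\,\Big\|\Big(\sum_{|S|=\nu}|\Pi_SR^{(S)}_T|^2\Big)^{1/2}\Big\|_r\\
&\le C(Np)^{\nu/2}(\ell/N)^{\nu/2}=C\,\omega(p)^{\nu/2}.
\end{aligned}
\end{equation}
For $\nu=1$, this and \eqref{eq_sq1} prove \eqref{eq_Lq}.

\paragraph{Step 3: the one-particle terms.}
For $\nu=2$, in view of \eqref{eq_sq2} and \eqref{eq_sqbound}, it remains to bound $\sum_i(\E[F_A\mid\xi^i]-1)$. The summands are i.i.d.\ and centered. Since $\E_jJ_j=\E_j$, the first one equals $J_1\rho_T-1=\Pi_1(\rho_T-1)$. We apply Lemma~\ref{L_censor}(a), and then Lemma~\ref{L_one} to both $\Xcal$ and $A$. This gives
\[
\Big\|\sum_{i=1}^N\big(\E[F_A\mid\xi^i]-1\big)\Big\|_2^2\le25N\,\E\big[(p+\bm1_A(\xi^1))(\rho_T-1)^2\big]\le C\,\frac{p\ell^2}N\le C\,\omega(p)^2,
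\]
where the last inequality uses $p\ge1/N$. As $q\le2$, the proof of \eqref{eq_Lq} is complete. Together with Step~1, this establishes all claims about $Y_A$.

\paragraph{Step 4: from fixed sets to ranked particles.}
For $a\in[n]$ and $0<p<1$, choose $u,u'$ so that the set
\[
A^a_p=\{\phi_a(X)>u\}\cup\{\phi_a(X)=u,\ U>u'\}\subset\Xcal
\]
has probability $p$. For $p\ge1$ put $A^a_p=\Xcal$. These sets increase with $p$, and $A_p=\bigcup_aA^a_p$ has probability at most $np$. Let $E_p$ be the event that each of the sets $A^1_p,\ldots,A^n_p$ contains at least $k$ of the particles. The events $E_p$ increase with $p$, and they are certain for $p\ge1$. By the Chernoff bound,
\begin{equation}\label{eq_Chernoff}
\P(E_p^c)\le ne^{-Np/8}\qquad\text{if }Np\ge2k .
\end{equation}
On $E_p$, all particles listed in $\Top_k$ are visible in $Y_{A_p}$ and can be identified from it. Hence $E\cap E_p\in\sigma(Y_{A_p})$ for every $E\in\sigma(\Top_k)$.

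For part (i), take $p=2\sqrt{k/N}$. Then $Np\ge2k$ and $Np\ge2\sqrt{N/k}$. Arguing as in \eqref{eq_localize}, we obtain
\[
d_N(\Top_k)\le\varepsilon_0\big(2n\sqrt{k/N}\big)+n\exp\big(-\tfrac14\sqrt{N/k}\big).
\]
So (i) holds with $\varepsilon(x)=\varepsilon_0(2n\sqrt x)+n\exp(-1/(4\sqrt x))$, $0<x\le1$.

For (ii) and (iii), a single level $p$ would lose a logarithm when $k$ is small, so we use all dyadic levels. For $s\in\N$ let $p_s=2^sk/N$ and $E^s=E_{p_s}$, and put $E^0=\emptyset$. The events $E^s\setminus E^{s-1}$ partition the sample space. For $E\in\sigma(\Top_k)$, the event $E\cap(E^s\setminus E^{s-1})$ belongs to $\sigma(Y_{A_{p_s}})$. By H\"older's inequality, \eqref{eq_Lq}, and the bound $\omega(np_s)\le n2^s\omega(k/N)$,
\begin{align*}
|\Q^N(E)-\P(E)|&=\Big|\sum_{s\ge1}\E\big[(F_{A_{p_s}}-1)\bm1_{E\cap(E^s\setminus E^{s-1})}\big]\Big|\\
&\le C\,\omega(k/N)^{\nu/2}\sum_{s\ge1}n2^s\,\P\big((E^{s-1})^c\big)^{1-1/q}.
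\end{align*}
By \eqref{eq_Chernoff}, $\P((E^{s-1})^c)\le n\exp(-2^{s-4})$ for $s\ge2$. The last sum is therefore bounded by a constant that depends only on $n$ and $q$. This proves (ii) and (iii), and with them the theorem. \qed

\end{document}
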